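\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\pi_1^{\textnormal{\'et}}}

\begin{document}

\title[Fundamental groups via a determinant]{Fundamental groups of $F$-regular singularities via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

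\begin{abstract}
Carvajal-Rojas, Schwede and Tucker proved that the local \'etale fundamental group of a strongly $F$-regular singularity is finite, of order prime to $p$ and at most the reciprocal of the $F$-signature. We give a short proof of this theorem in full generality. It needs no transformation rule for the $F$-signature, no splitting of finite extensions, and no separability of residue fields. Both assertions about the order are read off from one congruence between determinants. The same argument bounds the degrees of covers of pairs.
\end{abstract}

\maketitle

\section{Introduction}

Finiteness of the local fundamental group of a complex KLT singularity was raised as a question by Koll\'ar \cite[Question 26]{Kol11}. Xu settled the profinite version \cite{Xu14}, Greb, Kebekus and Peternell drew global consequences from it \cite{GKP16}, and Braun settled the topological version \cite{Bra21}. For strongly $F$-regular singularities, the counterpart of KLT singularities in characteristic $p>0$, Carvajal-Rojas, Schwede and Tucker obtained an effective statement in terms of the $F$-signature $s(R)$. The purpose of this note is to give a simpler proof of their theorem.

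\begin{theoremA}[{\cite[Theorem A]{CRST18}}; Theorem \ref{thm.main}]
Let $(R,\m,k)$ be a strictly Henselian, $F$-finite, strongly $F$-regular normal local domain of characteristic $p>0$ and dimension $d\geq 2$. Let $U\subseteq\Spec R$ be an open set whose complement has codimension at least $2$, for instance the punctured spectrum. Then $\fg(U)$ is a finite group whose order is prime to $p$ and at most $1/s(R)$.
\end{theoremA}

The earlier proofs known to us pass through the transformation rule
\[
[\ell:k]\cdot s(S)=n\cdot s(R)
\]
for a finite local extension $(R,\m,k)\subseteq(S,\n,\ell)$ of normal domains that has degree $n$ and is \'etale in codimension $1$. In \cite{CRST18} the rule is deduced from Tucker's formula for the $F$-signature of a module \cite[Theorem 4.11]{Tuc12}. Carvajal-Rojas generalized it \cite{CR22}, and Jeffries and Smirnov reproved it by comparing the splitting ideals of $R$ and $S$ \cite{JS19}. This route has three further steps.
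\begin{itemize}
\item The proofs of the rule need $R\subseteq S$ to split. This comes from the theorem that strongly $F$-regular rings are splinters.
\item The rule bounds only $n/[\ell:k]$, and $k$ may be imperfect, so one must show that $\ell=k$. This is done by extending $p^{-e}$-linear maps from $R$ to $S$ and applying a lemma of Speyer \cite[Lemmas 2.14 and 2.15]{CRST18}. The same result is quoted in \cite{JS19}.
\item With these two facts in hand, one shows separately that $p\nmid n$ \cite[Corollary 2.11]{CRST18}.
\end{itemize}
We replace the rule and all three steps with the following piece of linear algebra, in which Frobenius plays no part.

\begin{theoremB}[Theorem \ref{thm.rank}]
Let $S$ be the ring of functions on a connected Galois \'etale cover of $U$ of degree $n$. Let $M$ be an $S$-module, and let $\Phi\colon M\to R^{\oplus N}$ be an $R$-linear map whose reduction modulo $\m$ has rank $r>0$. Then $n$ is a unit in $R$ and $r\leq\rank_S M$.
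\end{theoremB}

Indeed, every $r\times r$ minor of $\Phi$ is congruent modulo $\n$ to $n^r$ times a minor of an $S$-linear map. When this product is a unit, its first factor gives the first conclusion and its second factor gives the second. Theorem A follows on taking $M=F^e_*S$, with a map $\Phi$ that comes straight from the definition of $s(R)$. Section \ref{sec.pairs}, which Theorem A does not need, obtains in the same way the degree bound for pairs from \cite[Section 4]{CRST18}.

The individual ingredients are not new. Factoring $R$-linear maps through the trace is the central idea of \cite[Theorem 3.1]{CRST18}. Comparing a module with a free module up to a negligible torsion cokernel goes back to Monsky \cite{Mon83}, and is used for the $F$-signature in \cite{Tuc12}, \cite{PT18} and \cite[Section 3]{JS19}. The congruence $\Tr(x)\equiv nx$ for an inertia group is classical. It underlies the characterization of tameness by surjectivity of the trace; see \cite{KS10}, and \cite{Via26} for group schemes. Schwede's notes \cite{Sch17} prove $\Tr(\n)\subseteq\m$ by the same sum over conjugates. The contribution here is to apply the congruence to a whole minor, which makes the steps listed above unnecessary.

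\section{Preliminaries}

\begin{convention}
Rings are Noetherian. Throughout, $(R,\m,k)$ is a normal local domain of dimension $d$ with fraction field $K$. It is assumed strictly Henselian, that is, Henselian with $k$ separably closed. Whenever Frobenius appears, $R$ is $F$-finite of characteristic $p>0$, and $p^{\alpha}=[k:k^p]$. The rank of a module over a domain is its generic rank.
\end{convention}

\subsection{$F$-signature}

We write $F^e_*$ for restriction of scalars along the $e$-th iterate of Frobenius, an exact functor. Let $a_e$ be the largest integer for which there is a surjection $F^e_*R\to R^{\oplus a_e}$. By Kunz \cite[Proposition 2.3]{Kun76},
\begin{equation}\label{eq.kunz}
\rank_R F^e_*R=[K:K^{p^e}]=p^{e(d+\alpha)}.
\end{equation}
The \emph{$F$-signature} \cite{HL02} is
\[
s(R)=\lim_{e\to\infty}\frac{a_e}{p^{e(d+\alpha)}}.
\]
This limit exists \cite{Tuc12}, and it is positive exactly when $R$ is strongly $F$-regular \cite{AL03}. These facts give the bound $1/s(R)$ its meaning, and they are the only results about Frobenius that we quote. We also need a standard estimate, see \cite[Lemma 1.1]{Mon83}.

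\begin{lemma}\label{lem.torsion}
If $T$ is a finitely generated torsion $R$-module, then
\[
\dim_k(k\otimes_R F^e_*T)=O\bigl(p^{e(d+\alpha-1)}\bigr).
\]
\end{lemma}

\begin{proof}
The left side is $p^{e\alpha}$ times the length of $T/\m^{[p^e]}T$. If $\m$ has $t$ generators, then $\m^{tp^e}\subseteq\m^{[p^e]}$. The Hilbert--Samuel polynomial of $T$ has degree at most $d-1$, so this length is $O(p^{e(d-1)})$.
\end{proof}

\subsection{Galois covers}

Let $U\subseteq\Spec R$ be an open set whose complement has codimension at least $2$. It is connected, and $\Gamma(U,\cO_U)=R$ by normality. The finite continuous quotients of the profinite group $\fg(U)$ are the groups of the connected finite \'etale Galois covers of $U$ \cite[Expos\'e V]{SGA1}.

\begin{setting}\label{set.cover}
Let $f\colon V\to U$ be such a cover, with group $G$ of order $n$. The scheme $V$ is normal and connected, hence integral. Its function field $L$ is Galois over $K$ with group $G$. Put $S=\Gamma(V,\cO_V)$ and $\Tr=\sum_{g\in G}g\colon S\to R$.
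\end{setting}

The ring $S$ is integrally closed in $L$ and integral over $S^G=R$, so it is the integral closure of $R$ in $L$. As $R$ is normal and $L/K$ is separable, $S$ is a finite $R$-module of rank $n$. A domain that is finite over a Henselian local ring is local \cite[Chapter I, Theorem 4.2]{Mil80}. We write $\n$ for the maximal ideal of $S$ and $\ell=S/\n$.

\section{The trace multiplies by the degree at the closed point}

This section is valid in any characteristic.

\begin{theorem}\label{thm.rank}
In Setting \ref{set.cover}, let $M$ be an $S$-module and $\Phi\colon M\to R^{\oplus N}$ an $R$-linear map. Suppose that the image of $M$ in $k^{\oplus N}$ has dimension $r>0$. Then $n$ is a unit in $R$ and $r\leq\rank_S M$.
\end{theorem}

\begin{proof}
Since $k$ is separably closed, $\ell/k$ is purely inseparable, so $G$ acts trivially on $\ell$. Hence
\begin{equation}\label{eq.trace}
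\Tr(x)\equiv nx\pmod{\n}\qquad\text{for all }x\in S.
\end{equation}

Next, every $R$-linear map $\varphi\colon M\to R$ can be written as
\begin{equation}\label{eq.factor}
\varphi=\Tr\circ\,\psi\qquad\text{with $\psi\colon M\to S$ an $S$-linear map.}
\end{equation}
To see this, fix $m\in M$. The form $x\mapsto\varphi(xm)$ on $S$ induces an $\cO_U$-linear form on $\widetilde S|_U=f_*\cO_V$. The trace pairing on $f_*\cO_V$ is perfect because $f$ is finite \'etale \cite[Tag 0BVH]{Stacks}. So there is a unique $\psi(m)\in\Gamma(U,f_*\cO_V)=S$ with $\varphi(xm)=\Tr\bigl(x\,\psi(m)\bigr)$ for all $x\in S$. Uniqueness makes $\psi$ linear over $S$, and $x=1$ gives \eqref{eq.factor}.

By hypothesis there are $m_1,\dots,m_r\in M$ and coordinates $\varphi_1,\dots,\varphi_r$ of $\Phi$ such that $\det\bigl(\varphi_i(m_j)\bigr)$ is a unit. Write $\varphi_i=\Tr\circ\,\psi_i$ and apply \eqref{eq.trace} to each entry:
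\[
\det\bigl(\varphi_i(m_j)\bigr)\equiv n^r\cdot\det\bigl(\psi_i(m_j)\bigr)\pmod{\n}.
\]
Neither factor on the right can lie in $\n$. Thus $n$ is a unit in $R$, and the matrix $\bigl(\psi_i(m_j)\bigr)$ is invertible. As the $\psi_i$ are $S$-linear, $m_1,\dots,m_r$ are linearly independent over $S$.
\end{proof}

\section{Finiteness and order of the fundamental group}

\begin{theorem}\label{thm.main}
Let $(R,\m,k)$ be a strictly Henselian, $F$-finite, strongly $F$-regular normal local domain of characteristic $p>0$ and dimension $d\geq2$. Let $U\subseteq\Spec R$ be open with complement of codimension at least $2$. Then $\fg(U)$ is finite, of order prime to $p$ and at most $1/s(R)$.
\end{theorem}

\begin{proof}
Take a cover as in Setting \ref{set.cover}. Since $S$ is finite of rank $n$ over $R$, clearing denominators in an isomorphism $L\cong K^{\oplus n}$ gives an $R$-linear map $\iota\colon S\to R^{\oplus n}$ with torsion cokernel $T$. For each $e$, choose a surjection $\rho_e\colon F^e_*R\to R^{\oplus a_e}$ and form the composite
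\[
\Phi_e\colon F^e_*S\xrightarrow{\ F^e_*\iota\ }(F^e_*R)^{\oplus n}\xrightarrow{\ \rho_e^{\oplus n}\ }R^{\oplus na_e}.
\]
Modulo $\m$ it has rank $r_e=na_e-\dim_k(k\otimes_R\coker\Phi_e)$. The cokernel of $\Phi_e$ is a quotient of $F^e_*T$, so Lemma \ref{lem.torsion} gives
\begin{equation}\label{eq.limit}
\lim_{e\to\infty}\frac{r_e}{p^{e(d+\alpha)}}=n\cdot s(R)>0.
\end{equation}

On the other hand, $F^e_*S$ is an $S$-module of rank $[L:L^{p^e}]$. Since $[L^{p^e}:K^{p^e}]=[L:K]$, this rank equals $[K:K^{p^e}]$, which is $p^{e(d+\alpha)}$ by \eqref{eq.kunz}. For large $e$ we have $r_e>0$, so Theorem \ref{thm.rank} shows that $p\nmid n$ and $r_e\leq p^{e(d+\alpha)}$. By \eqref{eq.limit}, $n\cdot s(R)\leq1$.

Thus every finite continuous quotient of $\fg(U)$ has order prime to $p$ and at most $1/s(R)$. Any finite subset of a profinite group injects into such a quotient. Hence $\fg(U)$ is finite, and is itself one of these quotients.
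\end{proof}

\begin{remark}
The facts that the earlier proofs establish in advance now follow at once. Since $p\nmid n$, the map $\frac1n\Tr$ splits $R\subseteq S$. By \eqref{eq.trace}, every $x\in S$ is congruent modulo $\n$ to $\frac1n\Tr(x)\in R$, so $\ell=k$.
\end{remark}

\section{Degrees of covers of pairs}\label{sec.pairs}

Let $\Delta\geq0$ be a $\mathbb Q$-divisor on $\Spec R$ and put $D_e=\lceil(p^e-1)\Delta\rceil$. Let $a_e^\Delta$ be the largest $a$ for which some surjection $F^e_*R\to R^{\oplus a}$ extends to a map $F^e_*R(D_e)\to R^{\oplus a}$. The $F$-signature of the pair is $s(R,\Delta)=\lim_e a_e^\Delta/p^{e(d+\alpha)}$, and it is positive exactly when $(R,\Delta)$ is strongly $F$-regular \cite{BST12}.

Let $S$ be the integral closure of $R$ in a separable extension $L/K$ of degree $n$, and let $\pi\colon\Spec S\to\Spec R$ be the induced map. Again $S$ is local and finite over $R$. With $\Tr=\Tr_{L/K}$, the ramification divisor is defined by
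\[
S(\Ram)=\{y\in L\mid\Tr(yS)\subseteq R\}.
\]
The bound below is the local statement from which \cite[Theorem D]{CRST18} is deduced by passing to cones.

\begin{theorem}[cf.\ {\cite[Section 4]{CRST18}}]
If $s(R,\Delta)>0$ and $\Ram\leq\pi^*\Delta$, then $n$ is prime to $p$ and at most $1/s(R,\Delta)$.
\end{theorem}

\begin{proof}
Choose a basis $x_1,\dots,x_n\in S$ of $L/K$. Define $\Phi_e$ as in the proof of Theorem \ref{thm.main}, using $\iota(z)=\bigl(\Tr(x_iz)\bigr)_i$ and a surjection $\rho_e$ that realizes $a^\Delta_e$. Then \eqref{eq.limit} holds with $s(R,\Delta)$ in place of $s(R)$. The determinant argument uses only \eqref{eq.trace} and the factorization \eqref{eq.factor} of the coordinates of $\Phi_e$, so it is enough to check these.

The integral closure of $R$ in a Galois closure of $L/K$ is local, and the Galois group acts trivially on its residue field. So the $n$ conjugates of an element $x\in S$ all have the same residue, which gives \eqref{eq.trace}.

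A coordinate of $\Phi_e$ has the form $\varphi(F^e_*z)=\theta\bigl(F^e_*\Tr(x_iz)\bigr)$ with $\theta\colon F^e_*R(D_e)\to R$. Extend these maps $K$-linearly. The trace pairing of $L/K$ is perfect, so $\varphi=\Tr\circ\,\psi$ for an $L$-linear map $\psi\colon F^e_*L\to L$. It remains to show that $w=\psi(F^e_*z)$ lies in $S$ whenever $z\in S$.

The hypothesis gives $p^e\Ram\leq\Ram+\pi^*D_e$. Moreover, $\Tr$ maps $S(\Ram+\pi^*D_e)$ into $R(D_e)$, as one checks at each height one prime of $R$, where $D_e$ is principal. Hence, for every $y\in S(\Ram)$,
\[
\Tr(yw)=\theta\bigl(F^e_*\Tr(x_i\,y^{p^e}z)\bigr)\in\theta\bigl(F^e_*R(D_e)\bigr)\subseteq R.
\]
So multiplication by $w$ preserves the nonzero finitely generated $S$-module $S(\Ram)$. Therefore $w$ is integral over $S$, and $w\in S$.
\end{proof}

\end{document}
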